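\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\osc}{osc}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}

\title{Global solutions of the 3D inhomogeneous Navier--Stokes equations with density-dependent viscosity and momentum small in $BMO^{-1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the no-slip problem for the three-dimensional inhomogeneous Navier--Stokes equations with viscosity $\mu\rho^\alpha$, $\alpha\in\R$, in a bounded domain. We prove global existence when the initial momentum is small in the Koch--Tataru space $BMO^{-1}$. The density may be any positive H\"older function, and the smallness condition is polynomial in its H\"older seminorm. For regular data the solution is strong and unique. When $\alpha>1$, it suffices that the density exceed $\|\nabla\rho_0\|_{L^q}$ and a fixed multiple of $(\|u_0\|_{BMO^{-1}}/\mu)^{1/(\alpha-1)}$. An example shows that a polynomial loss in the velocity estimate is unavoidable for every $\alpha\ne0$.
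\end{abstract}

\section{Introduction}
Let $\Omega\subset\R^3$ be a bounded smooth domain. An incompressible fluid in $\Omega$ with density $\rho$, velocity $u$ and pressure $P$ obeys
\begin{equation}\label{ins}
\left\{\begin{array}{l}
\rho_t+\dv(\rho u)=0,\qquad \dv u=0,\\
(\rho u)_t+\dv(\rho u\otimes u)+\nabla P-\dv(2\mu(\rho)Du)=0,\\
\rho|_{t=0}=\rho_0,\qquad \rho u|_{t=0}=m_0,
\end{array}\right.
\end{equation}
where $Du=\frac12(\nabla u+\nabla u^\top)$. We take a power law for the viscosity and impose the no-slip condition:
\begin{equation}\label{bc}
\mu(\rho)=\mu\rho^\alpha\quad(\mu>0,\ \alpha\in\R),\qquad u=0\ \text{ on }\partial\Omega .
\end{equation}

For constant density in $\R^3$, Koch and Tataru \cite{KT} proved global well-posedness for small data in $BMO^{-1}$. The problem is ill-posed in the larger space $\dot B^{-1}_{\infty,\infty}$ \cite{BP}. For variable density and constant viscosity, global strong solutions with small velocity go back to Ladyzhenskaya and Solonnikov \cite{LS}. The results closest to the Koch--Tataru theorem concern $\R^3$ and a density near a constant. Hao, Shao, Wei, Zhang and Zhang \cite{HSWZZ} assume that the solenoidal part of the momentum is small in $\dot B^{-1+3/p}_{p,\infty}$, $3<p<\infty$. Hu, Nguyen, Shao, Wei, Zhang and Zhang \cite{Hu} assume that $\|\rho_0-1\|_{L^\infty}+\|u_0\|_{BMO^{-1}}$ is small in terms of $\|\rho_0\|_{C^2}$ and $\|u_0\|_{L^2}$.

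For variable viscosity, the known results that allow a large variation need much stronger velocity norms. In bounded domains, Huang and Wang \cite{HW} and Zhang \cite{Z} assume smallness in $H^1$. In $\R^3$, He, Li and L\"u \cite{HLL} use $\dot H^s$ with $\frac12<s\le1$, and Niu and Wang \cite{NW} use $\dot B^{1/2}_{2,1}$. All these thresholds depend on $\|\nabla\mu(\rho_0)\|_{L^q}$, $q>3$.

Our starting point is the theorem of Huang, Li and Zhang \cite{HLZ}. It states that if $\alpha>1$ and $\bar\rho\le\rho_0\le C_0\bar\rho$, then \eqref{ins}--\eqref{bc} has a global strong solution whenever
\begin{equation}\label{old}
\bar\rho\ge\Lambda_0(\Omega,C_0,\mu,\alpha,\|\nabla\rho_0\|_{L^q},\|u_0\|_{H^2}).
\end{equation}
As they explain, a large density makes the kinematic viscosity $\nu=\mu\bar\rho^{\alpha-1}$ large, and so makes the Reynolds number small. This raises two questions. How weak a norm can be used to define the Reynolds number? Does a small Reynolds number control the flow regardless of the fine structure of the density? We show that $BMO^{-1}$ suffices for the first, and that the answer to the second is negative for Lipschitz bounds.

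We use the following notation. Unmarked integrals and norms are over $\Omega$, $\|\cdot\|_p$ is the $L^p$ norm, and $[\cdot]_\beta$ is the H\"older seminorm. The closures of the divergence-free fields $C^\infty_{0,\sigma}$ in $L^2$ and $H^1$ are $L^2_\sigma$ and $V$. With $\Omega_r(x)=\Omega\cap B_r(x)$, put
\begin{gather*}
\osc_rG=\sup_{x\in\overline\Omega}\inf_{c}r^{-3/2}\|G-c\|_{L^2(\Omega_r(x))},\qquad
\|G\|_{BMO}=\sup_{r>0}\osc_rG,\\
\|m\|_{BMO^{-1}}=\inf\{\|G\|_{BMO}:m=\dv G\text{ in }\Omega\}.
\end{gather*}
This space contains the restrictions to $\Omega$ of $BMO^{-1}(\R^3)$, and hence of $L^3$ and $\dot B^{-1+3/p}_{p,\infty}$, $p<\infty$. The size of the data is measured by
\begin{equation}\label{Re}
Re=\frac{1}{\mu\bar\rho^\alpha}\inf_{\pi\in L^2}\|m_0-\nabla\pi\|_{BMO^{-1}},\qquad
M=2+\frac{[\rho_0]_\beta}{\bar\rho}.
\end{equation}

\begin{theorem}\label{main}
Let $\alpha\in\R$, $C_0\ge1$ and $0<\beta\le\frac12$. There are positive constants $\kappa=\kappa(\beta)$ and $C,c$, depending only on $\Omega,\alpha,C_0,\beta$, with the following property. Suppose that $\rho_0\in C^\beta(\overline\Omega)$, $m_0\in BMO^{-1}$, and
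\begin{equation}\label{small}
0<\bar\rho\le\rho_0\le C_0\bar\rho,\qquad CM^\kappa Re\le1 .
\end{equation}

{\rm(i)} If also $\rho_0\in W^{1,q}$, $3<q<6$, and $m_0=\rho_0u_0$ with $u_0\in V\cap H^2$, then \eqref{ins}--\eqref{bc} has a unique global strong solution. It satisfies
\begin{equation}\label{reg}
\left\{\begin{array}{l}
\rho\in C([0,\infty);W^{1,q}),\quad \nabla u,P\in C([0,\infty);H^1)\cap L^2(0,\infty;W^{1,q}),\\
\rho_t\in C([0,\infty);L^q),\quad u_t\in L^\infty(0,\infty;L^2)\cap L^2(0,\infty;H^1_0),
\end{array}\right.
\end{equation}
and, for all $t>0$,
\begin{equation}\label{est}
\sqrt{t/\nu}\,\|u(t)\|_\infty+t\|\nabla u(t)\|_\infty\le CM^\kappa Re\,e^{-c\nu t},\qquad
[\rho(t)]_{\beta/2}\le CM\bar\rho .
\end{equation}

{\rm(ii)} Without these additional assumptions, there is a global distributional solution satisfying \eqref{est}. Its density is continuous up to $t=0$, and $\int\rho u(t)\cdot\varphi\to\langle m_0,\varphi\rangle$ as $t\to0$ for every $\varphi\in C^\infty_{0,\sigma}$.
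\end{theorem}

In particular, \eqref{old} can be replaced by an explicit and much weaker condition.

\begin{corollary}\label{cor}
Let $\alpha>1$, $\rho_0\in W^{1,q}$ with $3<q<6$, and $u_0\in V\cap H^2$. There is a unique global strong solution in the class \eqref{reg} provided
\begin{equation}\label{new}
\min\rho_0\ge\max\Big\{\|\nabla\rho_0\|_q,\ C(\Omega,q,\alpha)\big(\|u_0\|_{BMO^{-1}}/\mu\big)^{\frac1{\alpha-1}}\Big\},\qquad \min\rho_0>0 .
\end{equation}
\end{corollary}

The next theorem shows that the regularity of the density must enter \eqref{est}, even for a fixed smooth velocity profile and an arbitrarily small density contrast.

\begin{theorem}\label{lens}
Let $\alpha\neq0$, $C_0>1$ and $\mu=1$. There are $c,\kappa_0,t_*>0$, a field $U\in C^\infty_{0,\sigma}$, and smooth densities $1\le\rho_0^n\le C_0$ with $L_n=\|\nabla\rho^n_0\|_\infty\to\infty$, such that the following holds. Let $0<\ep\le c$, and let $(\rho,u)$ be a strong solution on $[0,t_*]$ with initial density $\rho^n_0$ and initial velocity $\ep U$. If $\int_0^{t_*}\|\nabla u\|_\infty dt\le c$, then
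\begin{equation}\label{low}
\sup_{t_*/4\le t\le t_*}\|\nabla u(t)\|_\infty\ge c\min\{1,\ep L_n^{\kappa_0}\}.
\end{equation}
\end{theorem}

\begin{remark}
Condition \eqref{small} involves neither the kinetic energy nor a derivative of the density, and $C_0$ is arbitrary. For example, let $u_0=\curl(\chi(x)\sin(Nx_1)e_3)$ with $0\ne\chi\in C_0^\infty(\Omega)$. The threshold \eqref{new} stays bounded as $N\to\infty$, although every $L^p$ norm of $u_0$ tends to infinity. To our knowledge, the no-slip $BMO^{-1}$ result is new even for constant density. Unlike \cite{HW,Z,HLL}, we do not allow vacuum.
\end{remark}

\begin{remark}
For $\ep=L_n^{-\kappa_0}$, the initial velocities in Theorem \ref{lens} tend to zero in $C^\infty$. Yet the solutions either break down or fail to become small in the Lipschitz norms above. Section 5 also deduces that, for $\alpha\ne0$ and $C_0>1$, the factor $M^\kappa$ in \eqref{est} cannot be replaced by $M^{o(1)}$. We do not determine the best $\kappa$, and we do not decide whether a singularity can form when $Re$ is small but \eqref{small} fails. Uniqueness in part {\rm(ii)} is also left open.
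\end{remark}

We now describe the proof. The argument of \cite{HLZ} rests on a bound for $\nabla u$ in $L^1_tL^\infty_x$, which the $BMO^{-1}$ norm does not provide. The weaker bound \eqref{est} still propagates some H\"older regularity of the density, as was observed in \cite{Hu}. We therefore need a linear theory for H\"older coefficients near a no-slip wall.

Its main ingredient is Lemma \ref{press}: above the viscous length, the oscillation of the pressure grows sublinearly. This lets us localize the resolvent problem at a large multiple of that length. Combining such a localization with a pressure estimate is the strategy of Abe, Giga and Hieber \cite{AGH} for the constant-coefficient Stokes operator in $L^\infty$; see also \cite{GS}. We then freeze the coefficients at the final time, as in the Sobolevskii--Tanabe method \cite{T}, to obtain pointwise bounds. The Carleson norm of \cite{KT} is estimated separately, by duality on interior balls.

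\section{Preliminaries}
After a parabolic dilation, $\Omega$ has diameter one. Replacing $(\rho,u)$ by $(\rho/\bar\rho,u/\nu)(x,t/\nu)$, we may assume $\bar\rho=\mu=1$. From now on $\mu$ denotes the function $\rho^\alpha$, and
\[
\gamma=\beta/2,\qquad\theta=\gamma/10 .
\]
Constants $C,c$ depend only on $\Omega,\alpha,C_0,\beta$. The letter $K$ denotes a constant of the form $CM^{\kappa(\beta)}\ge1$. All may change from line to line.

We use the local theory of Cho and Kim \cite{CK}, in the form given in \cite[Lemma 2.1]{HLZ}.

\begin{lemma}\label{local}
Let $1\le\rho_0\le C_0$, $\rho_0\in W^{1,q}$ and $u_0\in V\cap H^2$. There is a unique strong solution with the regularity \eqref{reg} on some interval $[0,T]$. The time $T$ and the norms of the solution are controlled by the norms of the data. If the maximal existence time is finite, then $\|\nabla\rho\|_q+\|\nabla u\|_2$ is unbounded before that time.
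\end{lemma}

Fix $r_0\in(0,1)$ so that, for $r\le8r_0$ and $x\in\overline\Omega$, the set $\Omega_r(x)$ is star-shaped with respect to a ball of radius comparable to $r$. The Sobolev--Poincar\'e inequality holds uniformly on these sets. We also need the following consequences of Bogovskii's construction \cite[\S III.3]{G}.

\begin{lemma}\label{bog}
If $O=\Omega$, or $O=\Omega_r(x)$ with $r\le8r_0$, then $\inf_c\|P-c\|_{L^2(O)}\le C\|\nabla P\|_{H^{-1}(O)}$. Moreover, the divergence has a bounded linear right inverse $\mathcal B$ from mean-zero $L^2(\Omega)$ to $H^1_0$, and $\|\mathcal B\dv F\|_2\le C\|F\|_2$ when $F\cdot n=0$ on $\partial\Omega$.
\end{lemma}

For divergence-free $v$, subtracting $(\min\mu)\nabla v^\top$ from $2\mu Dv$ does not change its divergence. The resulting stress
\begin{equation}\label{leg}
\mu\nabla v+(\mu-\min\mu)\nabla v^\top
\end{equation}
defines a symmetric form bounded below pointwise by $(\min\mu)|\nabla v|^2$.

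\begin{lemma}\label{sch}
Let $1\le\rho\le C_0$, $[\rho]_\gamma\le3M$, $r\le4$ and $\Omega_r=\Omega_r(x)$. Write $\|\psi\|_{\gamma,r}=\|\psi\|_{L^\infty(\Omega_r)}+r^\gamma[\psi]_{\gamma,\Omega_r}$.

{\rm(a)} If $\dv(\rho^{-1}\nabla\pi)=g$ in $\Omega_{2r}$ and $\partial_n\pi=0$ on $\partial\Omega\cap B_{2r}$, then
\[
\|\nabla\pi\|_{\gamma,r}\le K\big(r^{-3/2}\|\nabla\pi\|_{L^2(\Omega_{2r})}+r\|g\|_{L^\infty(\Omega_{2r})}\big).
\]

{\rm(b)} If $v\in V$ and $\dv(2\mu Dv)-\nabla P=f$ in $\Omega_{2r}$, then
\[
\|\nabla v\|_{\gamma,r}\le K\big(r^{-3/2}\|\nabla v\|_{L^2(\Omega_{2r})}+r^{1/2}\|f\|_{L^6(\Omega_{2r})}\big).
\]
\end{lemma}

For $r\le r_0M^{-1/\gamma}$ these are the classical local Schauder estimates, with $C$ in place of $K$; see \cite{Li} for (a), and \cite{GM,CD} together with \eqref{leg} for (b). Covering by balls of that radius gives the general case at the cost of a power of $M$.

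We use three more seminorms:
\[
|G|_r=\sup_{x\in\overline\Omega}r^{-3/2}\|G\|_{L^2(\Omega_r(x))},\quad
\langle G\rangle_h=\sup_{s\ge h}(h/s)^\theta\osc_sG,\quad
\{G\}_h=\sup_\psi\Big|\int G:\psi\Big| .
\]
In the last one, $\psi\in C^\gamma(\overline\Omega)$ vanishes outside some $B_h(x)$, $x\in\overline\Omega$, and $\|\psi\|_\infty+h^\gamma[\psi]_\gamma\le h^{-3}$. By covering, $|G|_s\le C|G|_r$ for $s\ge r$. Hence
\begin{equation}\label{elem}
\langle G\rangle_h\le C\min\{|G|_h,\ \|G\|_{BMO},\ h^\theta[G]_\theta\}.
\end{equation}
If $v$ is Lipschitz and vanishes on $\partial\Omega$, then for $0<l\le h$,
\begin{equation}\label{weak}
\{bDv\}_h\le C(\|b\|_\infty+h^\gamma[b]_\gamma)(l/h)^\gamma(\|\nabla v\|_\infty+l^{-1}\|v\|_\infty).
\end{equation}
To see this, extend $v$ by zero and extend $b\psi$ to a H\"older function supported in $B_{2h}(x)$. Mollify the latter at scale $l$, and integrate by parts in the mollified term.

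For $h\le r_0$, let $\{x_i\}$ be a maximal $h/2$-separated subset of $\overline\Omega$. Let $\{\zeta_i\}$ be a smooth partition of unity on $\overline\Omega$ subordinate to $B_h(x_i)$, with $|\nabla\zeta_i|\le C/h$. Denote averages by $(\cdot)_O$. The regularization $G_h=\sum\zeta_i(G)_{\Omega_h(x_i)}$ satisfies
\begin{equation}\label{regul}
\|G-G_h\|_{L^2(\Omega_h(x))}+h^{5/2}\|\nabla G_h\|_{L^\infty(\Omega_h(x))}\le C\inf_c\|G-c\|_{L^2(\Omega_{3h}(x))}.
\end{equation}
Finally, the choice $G=\nabla\Delta^{-1}(m1_\Omega)$ and Poincar\'e's inequality give
\begin{equation}\label{L3}
\|m\|_{BMO^{-1}}\le C\|m\|_3 .
\end{equation}

\section{A priori estimates}
Let $(\rho,u)$ be a strong solution on $[0,T]$. The density is transported, so $1\le\rho\le C_0$. Suppose that $\rho_0u_0=\dv G_0$ in $V'$, with $\|G_0\|_{BMO}\le\ep$.

To measure cancellation at large scales, set
\[
\|m\|_*=\sup\Big\{r^{\theta-5/2}\Big|\int m\cdot k\Big|:\ r\le r_0,\ x\in\overline\Omega,\ k\in H^1_0(\Omega_r(x)),\ \|\nabla k\|_2\le1\Big\}.
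\]
Define
\begin{align*}
\cE(T)&=\sup_{0<t\le T}\big(t^{(1-\theta)/2}\|\rho u\|_*+t^{1/2}\|u\|_\infty+t\|\nabla u\|_\infty\big),\\
\cC(T)^2&=\sup_{x\in\overline\Omega,\ r^2\le T}r^{-3}\int_0^{r^2}\!\!\int_{\Omega_r(x)}|u|^2,\qquad
\cD(T)=\cC(T)+\sup_{t\le T}t^{1/2}\|u\|_\infty .
\end{align*}
The aim of this section is the following statement.

\begin{proposition}\label{pr}
There is $K$ such that, if $K\ep\le1$ and
\begin{equation}\label{a1}
\sup_{t\le T}[\rho(t)]_\gamma\le3M,
\end{equation}
then for $0<t\le T$,
\begin{equation}\label{a2}
[\rho(t)]_\gamma\le2M,\qquad t^{1/2}\|u(t)\|_\infty+t\|\nabla u(t)\|_\infty\le K\ep e^{-ct}.
\end{equation}
\end{proposition}

The first two lemmas are linear. In them, $\rho$ is any time-independent function with $1\le\rho\le C_0$ and $[\rho]_\gamma\le3M$.

\begin{lemma}\label{press}
Let $w\in L^2_\sigma$, $\Sigma,P\in L^2$ and $f\in L^\infty$ satisfy $\rho w+\nabla P=\dv\Sigma+f$. Let $0<h\le r\le r_0$, and assume
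\[
\osc_s\Sigma+h|w|_s\le A(s/h)^\theta\quad\text{for all }s\ge r,\qquad\|f\|_\infty\le Ah^{\gamma/2-1}.
\]
Then $\osc_rP\le KA(r/h)^{1-\theta}$.
\end{lemma}

\begin{proof}
Let $Q=P_h$. Apply Lemma \ref{bog} on the sets $\Omega_{3h}(x_i)$, use \eqref{regul}, and sum the squares. This gives
\begin{equation}\label{p1}
|P-Q|_s+h|\nabla Q|_s\le CA(s/h)^\theta\qquad(s\ge r).
\end{equation}
Put $\Sigma'=\Sigma-(P-Q)I$ and $F=\dv\Sigma'=\rho w+\nabla Q-f$. Then
\begin{equation}\label{p2}
\osc_s\Sigma'+h|F|_s\le CA(s/h)^\theta\qquad(s\ge r).
\end{equation}
Fix $x_0\in\overline\Omega$ and a mean-zero function $g$ supported in $\Omega_r=\Omega_r(x_0)$, with $|g|\le r^{-3}$. Solve
\[
\dv\phi=g,\qquad\phi=\rho^{-1}\nabla\pi,\qquad\phi\cdot n|_{\partial\Omega}=0 .
\]
Since $\int\rho w\cdot\phi=\int w\cdot\nabla\pi=0$, we have
\begin{equation}\label{p3}
\int Qg=-\int(F+f)\cdot\phi .
\end{equation}

We first show that $\phi$ decays away from $x_0$. The energy estimate gives $\|\nabla\pi\|_2\le C\|g\|_{6/5}\le Cr^{-1/2}$. Let $z\in L^2$ vanish in $B_s(x_0)$, where $2r\le s\le1$. Let $\pi'$ solve $\int\rho^{-1}\nabla\pi'\cdot\nabla\psi=\int z\cdot\nabla\psi$ for all $\psi\in H^1$. By Lemma \ref{sch}(a),
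\[
\Big|\int z\cdot\nabla\pi\Big|=\Big|\int g\pi'\Big|\le Cr\|\nabla\pi'\|_{L^\infty(\Omega_{s/2})}\le Krs^{-3/2}\|z\|_2 .
\]
Thus $\|\nabla\pi\|_{L^2(\Omega\setminus B_s)}\le Krs^{-3/2}$. Use a dyadic partition of unity to write $\phi=\sum_s\phi_s$, where $s=2r,4r,\dots\le4$ and $\phi_s$ is supported in $B_s(x_0)$. Another application of Lemma \ref{sch}(a) gives
\[
\|\phi_s\|_\infty+s^\gamma[\phi_s]_\gamma\le Krs^{-3}.
\]

Set $\phi_s$ equal to zero within distance $2h$ of $\partial\Omega$ and mollify at scale $h$. Call the result $\phi_s^h\in C_0^\infty(\Omega_{2s})$. The affected boundary layer has measure at most $Chs^2$, and $\gamma\le\frac12$. Therefore
\[
\|\phi_s-\phi^h_s\|_2+h\|\nabla\phi^h_s\|_2\le Krs^{-3/2}(h/s)^\gamma .
\]
By \eqref{p2}, with a suitable constant matrix $c$,
\[
\Big|\int F\cdot\phi_s\Big|\le\Big|\int F\cdot(\phi_s-\phi^h_s)\Big|+\Big|\int(\Sigma'-c):\nabla\phi^h_s\Big|\le KA\frac rh\Big(\frac hs\Big)^{\gamma-\theta}.
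\]
Also $|\int f\cdot\phi_s|\le KArh^{\gamma/2-1}\le KA(r/h)(h/s)^{\gamma/2}$. Sum over $s$ in \eqref{p3} and take the supremum over $g$. Since $\gamma/2=5\theta$,
\[
r^{-3}\|Q-(Q)_{\Omega_r}\|_{L^1(\Omega_r)}\le KA(r/h)^{1-5\theta}.
\]
On the other hand, \eqref{p1} gives $r^{-1/2}\|Q-(Q)_{\Omega_r}\|_{L^6(\Omega_r)}\le CA(r/h)^{1+\theta}$. Interpolating with weights $\frac25$ and $\frac35$, we obtain $\osc_rQ\le KA(r/h)^{1-7\theta/5}$. Together with \eqref{p1}, this proves the lemma.
\end{proof}

Give $L^2_\sigma$ the inner product $\int\rho v\cdot\varphi$. Let $\mathcal A$ be the positive self-adjoint operator associated with the form $\int2\mu Dv:D\varphi$ on $V$. For $m\in V'$, define $S(\tau)m\in V$ by
\[
\int\rho\,S(\tau)m\cdot\varphi=\langle m,e^{-\tau\mathcal A}\varphi\rangle .
\]
This is the Stokes flow with initial momentum $m$. Its $\tau$-derivatives satisfy
\begin{equation}\label{Sid}
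S^{(j+1)}(\tau)[\rho v]=S^{(j)}(\tau)\dv(2\mu Dv)\qquad(v\in V).
\end{equation}
Write $\cN_h(v)=h^{-\theta}\|\rho v\|_*+\|v\|_\infty+h\|\nabla v\|_\infty$.

\begin{lemma}\label{semi}
There is $t_1\in[1/K,r_0^2/4]$ such that, for $0<\tau=h^2\le t_1$ and $j=0,1$,
\begin{align}
\cN_h\big(\tau^jS^{(j)}(\tau)(\dv G+f)\big)&\le K\big(h^{-1}\langle G\rangle_h+h^{-\gamma/2}\|f\|_\infty\big),\label{s1}\\
\cN_h\big(\tau^jS^{(j)}(\tau)\dv G\big)&\le Kh^{-1}\{G\}_h .\label{s2}
\end{align}
\end{lemma}

\begin{proof}
Put $\Theta_h=\langle G\rangle_h+h^{1-\gamma/2}\|f\|_\infty$.

\emph{Step 1: the resolvent.} Let $|\arg\lambda|\le3\pi/4$ and $|\lambda|=h^{-2}$. Let $v=v_\lambda\in V$ solve
\begin{equation}\label{res}
\lambda\rho v-\dv(2\mu Dv)+\nabla P=\dv G+f .
\end{equation}
For $h\le r\le r_0/2$, set $N=|\nabla v|_r+h^{-1}|v|_r$. Lemma \ref{press}, with $w=\lambda v$ and $\Sigma=2\mu Dv+G$, gives
\[
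\osc_{2r}P\le K(N+\Theta_h)(r/h)^{1-\theta}.
\]
Write the stress as in \eqref{leg} and test \eqref{res} with $\chi^2\bar v$, where $\chi$ is a cutoff between $B_r(x)$ and $B_{2r}(x)$. Constants may be subtracted from $P$ and $G$. Note that $|\lambda X+Y|\ge c(|\lambda|X+Y)$ for $X,Y\ge0$. Dividing by $r^3$ and taking the supremum over $x$, we get
\begin{align*}
N^2&\le C\frac hrN^2+C\frac hrN\osc_{2r}P+CN\osc_{2r}G+ChN\|f\|_\infty\\
&\le K_1(h/r)^\theta N^2+K_1(r/h)^\theta N\Theta_h ,
\end{align*}
where $K_1$ is a constant of type $K$. Choose $r/h=(2K_1)^{1/\theta}$, which is allowed if $h^2\le t_1$ for a suitable $t_1\ge1/K$. Since $|\cdot|_h\le(r/h)^{3/2}|\cdot|_r$,
\begin{equation}\label{r1}
|\nabla v|_h+h^{-1}|v|_h\le K\Theta_h .
\end{equation}
Lemma \ref{press} now applies at every $r\in[h,r_0]$, with $A=K\Theta_h$. Testing \eqref{res} with $k\in H^1_0(\Omega_r(x))$ gives
\begin{equation}\label{r2}
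\Big|\int\rho v\cdot k\Big|\le K\Theta_hh^{1+\theta}r^{5/2-\theta}\|\nabla k\|_2\qquad(h\le r\le r_0).
\end{equation}

\emph{Step 2: proof of \eqref{s1}.} For $0\le j\le3$,
\[
v_j:=\tau^jS^{(j)}(\tau)(\dv G+f)=\frac1{2\pi i}\int_\Gamma(\lambda\tau)^je^{\lambda\tau}v_\lambda\,d\lambda .
\]
Here $\Gamma$ consists of the rays $\arg\lambda=\pm3\pi/4$, $|\lambda|\ge1/\tau$, joined by the arc of $|\lambda|=1/\tau$ through $1/\tau$. For $l=|\lambda|^{-1/2}\le h$ we have $\Theta_l\le C(h/l)^{3/2}\Theta_h$, and the exponential absorbs all powers of $h/l$. Thus \eqref{r1} gives
\[
|v_j|_h+h|\nabla v_j|_h\le K\Theta_h/h .
\]
Up to a gradient, $\dv(2\mu Dv_j)=h^{-2}\rho v_{j+1}$. Lemma \ref{sch}(b) and Sobolev's inequality therefore give $\|v_j\|_\infty+h\|\nabla v_j\|_\infty\le K\Theta_h/h$ for $j\le2$. In $\|\rho v_j\|_*$, radii $r\ge h$ are controlled by \eqref{r2}, and radii $r<h$ contribute at most $Ch^\theta\|v_j\|_\infty$. This proves \eqref{s1} for $j\le2$.

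\emph{Step 3: proof of \eqref{s2}.} Let $\ell$ be a linear functional with $|\ell(v)|\le\cN_h(v)$. By \eqref{s1}, there are $Z_j\in V$, $j\le2$, such that $\ell(\tau^jS^{(j)}(\tau)m)=\langle m,Z_j\rangle$ for all $m\in V'$. Put $O_i=\Omega_{2h}(x_i)$. Apply \eqref{s1} first to
\[
G=\sum_ih^{3/2}1_{O_i}\nabla Z_j/\|\nabla Z_j\|_{L^2(O_i)},
\]
omitting terms with zero denominator, for which $|G|_h\le C$. Then apply it to arbitrary bounded $f$. We obtain
\begin{equation}\label{Z}
\sum_ih^{3/2}\|\nabla Z_j\|_{L^2(O_i)}\le K/h,\qquad\|Z_j\|_1\le Kh^{-\gamma/2}.
\end{equation}
By \eqref{Sid}, $\dv(2\mu DZ_j)=h^{-2}\rho Z_{j+1}$ up to a gradient. Constant vectors are gradients, so on $O_i$ we may subtract $\rho(x_i)(Z_{j+1})_{O_i}$ from $\rho Z_{j+1}$. The $L^6(O_i)$ norm of the difference is at most
\[
C\|\nabla Z_{j+1}\|_{L^2(O_i)}+Kh^{\gamma-5/2}\|Z_{j+1}\|_{L^1(O_i)} .
\]
Lemma \ref{sch}(b) and \eqref{Z} give, for $j=0,1$,
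\[
\sum_ih^3\big(\|\zeta_i\nabla Z_j\|_\infty+h^\gamma[\zeta_i\nabla Z_j]_\gamma\big)\le K/h+Kh^{\gamma-1}\|Z_{j+1}\|_1\le K/h .
\]
Hence $|\int G:\nabla Z_j|\le Kh^{-1}\{G\}_h$. Taking the supremum over $\ell$ proves \eqref{s2}.
\end{proof}

We return to the strong solution. If \eqref{a1} holds and $\cD(T)\le1$, a particle travels at most $2|t-s|^{1/2}$ between times $s$ and $t$. Consequently
\begin{equation}\label{time}
\|\rho(t)-\rho(s)\|_\infty+\|\mu(t)-\mu(s)\|_\infty\le K|t-s|^{\gamma/2}.
\end{equation}

\begin{lemma}\label{point}
Assume \eqref{a1}, $T\le t_1$ and $\cD=\cD(T)\le1$. Then $\cE=\cE(T)$ is finite, and
\begin{equation}\label{E}
\cE\le K\big(\ep+\cC^2+(\cD+T^{\gamma/4})\cE\big).
\end{equation}
\end{lemma}

\begin{proof}
Fix $t\le T$, and define $S$ and $\cN_h$ using the density $\rho(t)$. Differentiate $S(t-s)[\rho u(s)]$ in $s$ and use \eqref{Sid}. This gives
\begin{equation}\label{duh}
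u(t)=S(t)\dv G_0+\int_0^t\big(S(t-s)\dv(F-\rho u\otimes u)+S'(t-s)g\big)\,ds,
\end{equation}
where
\[
F(s)=2(\mu(s)-\mu(t))Du(s),\qquad g(s)=(\rho(t)-\rho(s))u(s).
\]
Put $h=\sqrt{t-s}$, so that $\cN_{\sqrt t}\le(\sqrt t/h)\cN_h$. We bound the contribution of each term to $\sqrt t\,\cN_{\sqrt t}(u(t))$. By \eqref{s1}, the first contributes at most $K\ep$.

\emph{Times $s\le t/2$.} Here $h$ is comparable to $\sqrt t$. By \eqref{time} and \eqref{weak} with $l=\sqrt s$,
\[
\{F\}_h\le K\cE s^{\gamma/2-1},\qquad\|g\|_\infty\le K\cE t^{\gamma/2}s^{-1/2}.
\]
By Lemma \ref{semi}, these terms contribute at most $Kt^{\gamma/4}\cE$. For the convection term, let $H(s)=\int_0^s\rho u\otimes u$. Then $\{H(s)\}_h\le C\cC^2$, and
\[
\int_0^{t/2}S(t-s)\dv H'(s)\,ds=S(t/2)\dv H(t/2)+\int_0^{t/2}S'(t-s)\dv H(s)\,ds .
\]
By \eqref{s2}, this contributes at most $K\cC^2$.

\emph{Times $s>t/2$.} Let $\tilde\rho$ be the mollification at scale $h$ of a H\"older extension of $\rho(t)$. Then $|\rho-\tilde\rho|+h|\nabla\tilde\rho|\le Kh^\gamma$ during $[s,t]$. Put $J=\int_s^t(\rho-\tilde\rho)u$. The continuity equation gives $\rho(t)-\rho(s)=-\dv J-\nabla\tilde\rho\cdot\int_s^tu$. Hence $g=\dv G+f$, with
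\[
G=-u(s)\otimes J,\qquad f=J\cdot\nabla u(s)-\Big(\nabla\tilde\rho\cdot\int_s^tu\Big)u(s).
\]
Using \eqref{elem} and $[u]_\theta\le C\|u\|_\infty^{1-\theta}\|\nabla u\|_\infty^\theta$, we find
\begin{gather*}
h^{-1}\|G\|_\infty+\|f\|_\infty\le Kh^{1+\gamma}\cD\cE/t,\qquad\|F\|_\infty\le Kh^\gamma\cE/t,\\
\langle\rho u\otimes u\rangle_h\le K(h/\sqrt t)^\theta\cD\cE/t .
\end{gather*}
By \eqref{s1}, the $\cN_h$ norm of the integrand in \eqref{duh} is at most
\[
K(\cD+t^{\gamma/2})\cE\,(ht)^{-1}(h/\sqrt t)^\theta .
\]
Since $\int_{t/2}^th^{-2}(h/\sqrt t)^\theta ds\le C$, we obtain \eqref{E}.

It remains to check that $\cE$ is finite. The velocity is bounded, and $y(t)=\|\nabla u(t)\|_\infty$ belongs to $L^2(0,T)$. Use the second decomposition for all $s\in(0,t)$, and apply \eqref{s1} to the initial term with $f=\rho_0u_0$. With a constant $C'$ depending on the solution,
\[
y(t)\le C't^{-3/4}+C'\int_0^t(t-s)^{\theta/2-1}y(s)\,ds .
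\]
After finitely many iterations the kernel is bounded. Thus $t^{3/4}y(t)$ is bounded, and $\cE<\infty$.
\end{proof}

The next lemma controls the Carleson norm. Its local form \eqref{int} will also be used for rough data.

\begin{lemma}\label{carl}
Under the assumptions of Lemma \ref{point},
\begin{equation}\label{C}
\cC\le K\big(\ep+\cE+(\cD+T^{\gamma/2})\cC\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $B_{4r}(x_0)\subset\Omega$ and $r^2\le T$. Rescale so that $x_0=0$ and $r=1$; thus $u$ becomes $ru(x_0+rx,r^2t)$ and $G_0$ becomes $G_0(x_0+rx)$. For $0<a\le1$ and $G'\in H^1(B_2)$, put
\[
I_j=\|u\|_{L^2(B_j\times(0,a))},\qquad\omega=\|G_0-G'\|_{L^2(B_2)}+\sqrt a\,\|\dv G'\|_{L^2(B_2)} .
\]
We claim that
\begin{equation}\label{int}
I_1^2\le KI_2\,\Xi,\qquad\text{where }\ \Xi=\omega+(\cD+T^{\gamma/2})I_2+a^{\theta/2}\cE .
\end{equation}

\emph{Step 1: the equation with constant coefficients.} Let $\phi$ be divergence-free and supported in $B_2$, with $\phi(a)=0$. Let $W=\|\phi_t\|_{L^2_{t,x}}+\|\Delta\phi\|_{L^2_{t,x}}$. Then $\|\nabla\phi(t)\|_2\le W$ and $\|\phi(0)\|_2\le\sqrt a\,W$. Let $\rho_*,\mu_*$ be the values of $\rho,\mu$ at $(0,0)$. We show that
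\begin{equation}\label{dual}
\Big|\iint u\cdot(\rho_*\phi_t+\mu_*\Delta\phi)\Big|\le K\Xi W .
\end{equation}
Test the momentum equation with $\phi$. The initial term is at most $\omega W$. Let $\tilde\mu(t)$ be the mollification of $\mu(t)$ at scale $\sqrt t$. With $\delta=KT^{\gamma/2}$, we have on $B_2\times(0,1)$
\[
|\rho-\rho_*|+|\tilde\mu-\mu_*|\le\delta,\qquad|\mu-\tilde\mu|+\sqrt t\,|\nabla\tilde\mu|\le\delta t^{\gamma/2}.
\]
Moreover,
\[
\int2\mu Du:\nabla\phi=-\int\tilde\mu u\cdot\Delta\phi-2\int u\cdot D\phi\nabla\tilde\mu+2\int(\mu-\tilde\mu)Du:\nabla\phi .
\]
So replacing the coefficients by $\rho_*,\mu_*$ costs at most $C\delta(I_2+a^{\gamma/2}\cE)W$.

The convection term is at most $CI_2(\iint|u|^2|\nabla\phi|^2)^{1/2}$. Write $\phi=e^{t\Delta}\phi(0)+\phi_1$, using the heat semigroup on $\R^3$. Carleson's embedding theorem \cite[Ch.~II, \S2]{St} gives
\[
\int_0^a\!\!\int_{B_2}|u|^2|e^{t\Delta}\nabla\phi(0)|^2\le C\cC^2\|\nabla\phi(0)\|_2^2 .
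\]
Since $\phi_1(0)=0$, Hardy's inequality in time gives
\[
\int_0^a\!\!\int_{B_2}|u|^2|\nabla\phi_1|^2\le\cD^2\|\phi_1/t\|_{L^2_{t,x}}\|\Delta\phi_1\|_{L^2_{t,x}}\le C\cD^2W^2 .
\]
The convection term is therefore at most $C\cD I_2W$, and \eqref{dual} follows.

\emph{Step 2: choice of $\phi$.} Take $\chi\in C_0^\infty(B_2)$ equal to one on $B_1$, and let $z=(1-\Delta)^{-1}(\chi u)$. Then
\[
\chi u=\curl\curl z+z-\nabla\dv z,\qquad\dv z=(1-\Delta)^{-1}(u\cdot\nabla\chi).
\]
Solve $\rho_*\psi_t+\mu_*\Delta\psi=\curl z$ in $\R^3\times(0,a)$ with $\psi(a)=0$. By the energy estimate, $\|\psi\|_{L^2H^3}+\|\psi_t\|_{L^2H^1}\le CI_2$. For $\phi=\curl(\chi\psi)$, the product rule gives
\[
\chi^2u=\rho_*\phi_t+\mu_*\Delta\phi+k,\qquad W+\|k\|_{L^2(0,a;H^1_0(B_2))}\le CI_2 .
\]
By the definitions of $\|\cdot\|_*$ and $\cE$,
\[
\rho_*\Big|\iint u\cdot k\Big|\le C\delta I_2^2+C\cE\int_0^at^{(\theta-1)/2}\|\nabla k\|_2\,dt\le KI_2\Xi .
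\]
Adding \eqref{dual} proves \eqref{int}.

\emph{Step 3: summation up to the boundary.} Take $a=1$ and $G'$ a suitable constant. In the original variables, whenever $B_{4r}(x_0)\subset\Omega$ and $r^2\le T$,
\[
r^{-3}\int_0^{r^2}\!\!\int_{B_r(x_0)}|u|^2\le Y:=K\cC\big(\ep+(\cD+T^{\gamma/2})\cC+\cE\big).
\]
Now let $x\in\overline\Omega$ and $r^2\le T$ be arbitrary, and let $d$ be the distance to $\partial\Omega$. By Vitali's lemma, $\Omega_r(x)$ is covered by balls $B_{r_i}(y_i)$, with $y_i\in\Omega_r(x)$ and $r_i=\frac18\min\{r,d(y_i)\}$, such that the balls $B_{r_i/5}(y_i)$ are disjoint. On each ball use the last estimate for $t<r_i^2$, and $|u|^2\le\cE^2/t$ afterwards. Since
\[
\sum_ir_i^3\log(r/r_i)\le C\int_{\Omega_{2r}(x)}\big(1+\log^+(r/d)\big)\le Cr^3,
\]
we get $\cC^2\le C(Y+\cE^2)$. This implies \eqref{C}.
\end{proof}

\begin{lemma}\label{short}
There are $K$ and $t_0\in[1/K,t_1]$ such that \eqref{a1} and $K\ep\le1$ imply $\cE(T')+\cC(T')\le K\ep$ for all $T'\le\min\{T,t_0\}$.
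\end{lemma}

\begin{proof}
Let $K_1$ be a common constant for \eqref{E} and \eqref{C}, and let $\delta=(4K_1)^{-2}$. Choose $t_0$ with $t_0^{\gamma/4}\le\delta$. As long as $\cD(T')\le\delta$, these inequalities give
\[
\cE\le2K_1(\ep+\delta\cC),\qquad\cC\le2K_1(\ep+\cE).
\]
Hence $\cD\le\cE+\cC\le K\ep$, which is at most $\delta/2$ for $\ep$ as small as in the statement. The function $\cD(T')$ is continuous and tends to zero with $T'$, because $u$ is continuous on $\overline\Omega\times[0,T]$. The lemma follows by continuity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr}]
Lemma \ref{short} gives the velocity bound for $t\le t_0$. Suppose $T>t_0$. The energy identity and Poincar\'e's inequality give
\[
\|u(a)\|_2\le K\ep e^{-ca}\qquad(a\ge t_0/2).
\]
We claim that $\|u(t)\|_{W^{1,\infty}}\le K_2\ep e^{-ct}$ for $t\ge t_0/2$, with a constant $K_2$ of type $K$. This holds on $[t_0/2,t_0]$ if $K_2$ is large. If it holds at time $a$, then \eqref{L3} gives
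\[
\|\rho u(a)\|_{BMO^{-1}}\le C\|u(a)\|_2^{2/3}\|u(a)\|_\infty^{1/3}\le KK_2^{1/3}\ep e^{-ca}.
\]
Apply Lemma \ref{short} starting from time $a$. It gives the claimed bound at $a+t_0/2$ with constant $K_3K_2^{1/3}$, where $K_3$ is independent of $K_2$. Choose $K_2\ge K_3^{3/2}$, and then $\ep\le1/K$ small enough for the lemma to apply. The claim follows by induction. Decreasing $c$ gives the velocity bound in \eqref{a2}.

For the density, we may assume that the constant $K\ep$ in this bound is at most $\min\{\frac14,\frac c2\}$. Follow two particles backwards from time $t$, at which they are a distance $l\le1$ apart. Down to time $\min\{t,l^2\}$, their distance grows by a factor of at most
\[
\exp\int_{l^2}^\infty K\ep\,s^{-1}e^{-cs}ds\le2l^{-1/2}.
\]
In the remaining time each particle moves at most $l/2$. Their initial distance is therefore at most $3l^{1/2}$. Hence $[\rho(t)]_\gamma\le3^\beta[\rho_0]_\beta\le2M$.
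\end{proof}

\section{Proof of Theorem \ref{main}}
If $Re=0$, the fluid stays at rest. Otherwise, choose $G_0$ with $m_0=\dv G_0$ in $V'$ and $\|G_0\|_{BMO}\le\ep:=2Re$.

\begin{proof}[Proof of part {\rm(i)}]
Let $T^*$ be the maximal existence time in Lemma \ref{local}. On compact subintervals of $[0,T^*)$ the flow is bi-Lipschitz. Thus $\rho$ is locally bounded in $C^\beta$, and by interpolation it is continuous in $C^\gamma$. Since $[\rho_0]_\gamma\le M$, Proposition \ref{pr} and a continuity argument give \eqref{a2} on $(0,T^*)$. This is \eqref{est}.

Lemma \ref{local} shows that $\|\nabla u\|_\infty$ is integrable near $t=0$. Hence $\int_0^{T^*}\|\nabla u\|_\infty dt<\infty$, and the transport equation shows that $\|\nabla\rho\|_q$ is bounded. So is $\|\nabla u\|_2$, and therefore $T^*=\infty$.

It remains to check the global integrability in \eqref{reg}. Let $C'$ denote constants depending on the solution. For $t\ge1$ we have
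\[
\|u\|_{W^{1,\infty}}+\|\rho_t\|_q+\|\mu_t\|_q\le C'e^{-ct}.
\]
Differentiating the momentum equation in time and testing with $u_t$ gives
\[
\frac d{dt}\int\rho|u_t|^2+c\|\nabla u_t\|_2^2\le C'e^{-2ct}\big(1+\|u_t\|_2^2\big).
\]
Gronwall's inequality gives the bounds on $u_t$. The stationary estimate of \cite[Lemma 3.3]{HLZ},
\[
\|u\|_{W^{2,q}}+\|P\|_{W^{1,q}}\le C'\|\rho(u_t+u\cdot\nabla u)\|_q,
\]
with $P$ normalized as there, gives the rest.
\end{proof}

\begin{proof}[Proof of part {\rm(ii)}]
We first approximate the data. By \eqref{regul}, the smooth fields $(G_0)_h$ have $BMO$ norm at most $C\ep$, and they converge to $G_0$ in $L^2$. Fix one of them and call it $G$. Define $S$ using $\rho_0$, and put $v=S(\tau)\dv G$ and $\xi=\int_0^\tau S(s)\dv G\,ds$. By \eqref{s1} and \eqref{elem},
\[
\rho_0v=\dv(G+2\rho_0^\alpha D\xi)\ \text{ in }V',\qquad\|\nabla\xi\|_\infty\le K\tau^{\theta/2}[G]_\theta .
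\]
Take $\tau$ small. Then approximate $v$ in $L^3$ by fields in $C^\infty_{0,\sigma}$, and approximate $\rho_0$ uniformly by smooth functions with values in $[1,C_0]$ and no larger H\"older seminorm. By \eqref{L3}, we obtain smooth data such that
\[
\rho^n_0\to\rho_0\text{ uniformly},\quad\rho_0^nu_0^n=\dv G^n\text{ in }V',\quad\|G^n\|_{BMO}\le C\ep,\quad G^n\to G_0\text{ in }L^2 .
\]
After enlarging the constant in \eqref{small}, part (i) gives solutions $(\rho^n,u^n)$ that satisfy \eqref{a2}, \eqref{time} and Lemma \ref{short} uniformly.

Along a subsequence, $\rho^n$ converges locally uniformly on $\overline\Omega\times[0,\infty)$. On compact intervals of positive time, $\rho^nu^n$ is bounded in $L^2$ and uniformly Lipschitz in $V'$, so we may assume that it converges in $C_tV'$. Pairing $\rho^nu^n-\rho^ju^j$ with $u^n-u^j$ shows that $u^n$ converges in $C_tL^2$, and hence uniformly. The limit solves \eqref{ins}--\eqref{bc} for $t>0$ and satisfies \eqref{est}.

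To identify the initial momentum, we exclude concentration of $|u^n|^2$ at $t=0$. Pass to a weak-$*$ limit of the measures $|u^n|^2dx\,dt$ on $\overline\Omega\times[0,t_0]$. By the Carleson bound, its restriction to $\{t=0\}$ has the form $b\,dx$ with $0\le b\in L^\infty$. Apply \eqref{int} on a small interior ball, with $T=r^2$. Let $n\to\infty$, then $a\to0$, and finally $G'\to G_0$ in $L^2$. This gives
\[
\int_{B_r(x)}b\le K(\ep+r^\gamma)\int_{B_{2r}(x)}b .
\]
At Lebesgue points, $b\le8K\ep b$. Thus $b=0$, after a further enlargement of $C$ and $\kappa$ in \eqref{small}. In other words,
\[
\lim_{t\to0}\limsup_{n\to\infty}\int_0^t\|u^n\|_2^2\,ds=0 .
\]
For $\varphi\in C^\infty_{0,\sigma}$, estimate \eqref{weak} gives $|\int\mu^nDu^n(s):\nabla\varphi|\le C_\varphi Ks^{\gamma/2-1}$. Integrate the momentum equation against $\varphi$ over $(0,t)$, let $n\to\infty$, and then let $t\to0$. We obtain $\int\rho u(t)\cdot\varphi\to\langle m_0,\varphi\rangle$.
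\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We use the original variables, with $\bar\rho=\min\rho_0$ and $\beta=1-3/q$. Since $\|\nabla\rho_0\|_q\le\bar\rho$, Morrey's inequality bounds both $C_0$ and $M$ in terms of $\Omega$ and $q$.

Let $u_0=\dv G$ with $(G)_\Omega=0$. Then $\rho_0u_0=\dv(\rho_0G)-G\nabla\rho_0$. For $r\le1$ we have $|(G)_{\Omega_r(x)}|\le C\log(2/r)\|G\|_{BMO}$, so $\|\rho_0G\|_{BMO}\le C\bar\rho\|G\|_{BMO}$. The John--Nirenberg inequality gives the same bound for $\|G\nabla\rho_0\|_3$. By \eqref{L3},
\[
Re\le C\|u_0\|_{BMO^{-1}}/(\mu\bar\rho^{\alpha-1}).
\]
Thus \eqref{new} implies \eqref{small}.
\end{proof}

\section{Proof of Theorem \ref{lens}}
We construct an annular viscosity pattern that amplifies strain, and nest $n$ copies of it. Assume $0\in\Omega$. Fix $\rho_1\in(1,C_0)$, and put $\mu_1=\rho_1^\alpha$ and $E=\operatorname{diag}(-1,-1,2)$. Fix $U\in C^\infty_{0,\sigma}$ with $\nabla U(0)=E$. The parameters $\eta_0,R,t_*,r_*,c$ below are chosen in this order. The constants $C$ are independent of them and of $n$.

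\emph{Step 1: one annulus.} The multiplier
\[
-2\big(|E\xi|^2/|\xi|^2-(\xi\cdot E\xi)^2/|\xi|^4\big)
\]
is homogeneous of degree zero and is not constant. Its kernel $k$ is therefore not identically zero away from the origin. Let $b=\zeta(|x|)k(x)$, where $0\le\zeta\in C_0^\infty(\frac12,1)$ and $\zeta\not\equiv0$. Put $\mu_*=\mu_1(1+\delta b)$.

For a trace-free matrix $A$, let $W_A\in Ax+\dot H^1(\R^3)$ solve the homogeneous stationary Stokes system with viscosity $\mu_*$. Set $\mathcal TA=\nabla W_A(0)$. The energy estimate and interior regularity give $\mathcal TE=E+\delta\nabla w(0)+O(\delta^2)$, where
\[
-\Delta w+\nabla p=\dv(2bE),\qquad\dv w=0 .
\]
By the Fourier transform, $E:\nabla w(0)=\int bk>0$. The function $b$ is invariant under orthogonal maps fixing $e_3$, and the only trace-free matrices with this invariance are multiples of $E$. Hence $\mathcal TE=\lambda_0E$ with $\lambda_0>1$, for small $\delta>0$. Fix such a $\delta$, small enough that $1\le\mu_*^{1/\alpha}\le C_0$.

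Choose $1<\lambda_2<\lambda_1<\lambda_0$ so that $\mathcal T$ has no eigenvalue with modulus in $[\lambda_2,\lambda_1]$. Let $A=A^++A^-$ be the corresponding spectral splitting. We use a norm $|A|=\max\{|A^+|,|A^-|\}$ for which $|\mathcal TA^+|\ge\lambda_1|A^+|$ and $|\mathcal TA^-|\le\lambda_2|A^-|$. The cone $\mathcal K=\{|A^-|\le|A^+|\}$ contains $E$. With $\eta=(\lambda_1-\lambda_2)/2$,
\begin{equation}\label{cone}
A\in\mathcal K,\quad|A'-\mathcal TA|\le\eta|A|\quad\Longrightarrow\quad A'\in\mathcal K,\quad|A'|\ge\lambda_2|A| .
\end{equation}

\emph{Step 2: stability of the amplification.} Say that $\nabla v$ is \emph{close to $A$} on a ball if the average of $|\nabla v-A|^2$ there is at most $\eta_0^2|A|^2$. Suppose that $\dv v=0$ and $\dv(2\mu Dv)-\nabla P=f$ in $B_R$, and that $\nabla v$ is close to $A\in\mathcal K$ on $B_R$. Suppose also that $\mu^{1/\alpha}$ takes values in $[1,C_0]$, and
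\begin{equation}\label{hyp}
\mu=\mu_*\text{ on }B_R\setminus B_2,\qquad\|\mu-\mu_*\|_{L^2(B_2)}\le CR^{-3},\qquad\|f\|_{L^6(B_R)}\le R^{-5}|A| .
\end{equation}
We claim that, for small $\eta_0\le\frac12$ and large $R$, $\nabla v$ is close on $B_{1/R}$ to some $A'\in\mathcal K$ with $|A'|\ge\lambda_2|A|$.

First, every solution $z$ of the homogeneous system with viscosity $\mu_*$ in $B_R$, $R\ge8$, satisfies
\begin{equation}\label{lip}
\|\nabla z\|_{C^1(B_2)}\le CR^{-3/2}\|\nabla z\|_{L^2(B_R)} .
\end{equation}
Indeed, let $z_0$ be the constant-viscosity solution with the same boundary values. Then $\|\nabla z_0\|_{L^\infty(B_4)}$ is bounded by the right side of \eqref{lip}, and $\|\nabla(z-z_0)\|_{L^2(B_R)}\le C\|\nabla z_0\|_{L^2(B_1)}$. Interior regularity in $B_4$ gives \eqref{lip}.

Let $\tilde v$ solve the homogeneous system with viscosity $\mu_*$ in $B_R$, with the boundary values of $v$. The energy estimate gives
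\[
\|\nabla(\tilde v-W_A)\|_{L^2(B_R)}\le C(\eta_0R^{3/2}+1)|A| .
\]
Put $A'=\nabla\tilde v(0)$. By \eqref{lip},
\[
|A'-\mathcal TA|\le C(\eta_0+R^{-3/2})|A|,\qquad\|\nabla\tilde v\|_{C^1(B_2)}\le C|A| .
\]
Thus \eqref{cone} applies. A second energy estimate, using \eqref{hyp}, gives $\|\nabla(v-\tilde v)\|_{L^2(B_R)}\le CR^{-3}|A|$. The average of $|\nabla v-A'|^2$ over $B_{1/R}$ is therefore at most $CR^{-2}|A|^2$. This proves the claim.

\emph{Step 3: the data and the outermost scale.} Let $s_j=r_*R^{-2j}$, and define $\rho_0^n$ by
\[
(\rho^n_0)^\alpha=\mu_1\Big(1+\delta\sum_{j=0}^{n-1}b(x/s_j)\Big).
\]
The summands have disjoint supports, and $L_n$ is comparable to $1/s_{n-1}$. Let $(\rho,u)$ be as in the theorem. We may assume that $\|\nabla u\|_\infty\le1$ on $[t_*/4,t_*]$, since otherwise \eqref{low} holds.

Take $c\le\min\{R^{-3},r_*^{3/2}\}$. The flow $X$ then satisfies
\[
|X(0,t)|\le c,\qquad|X(x,t)-X(0,t)-x|\le2R^{-3}|x| .
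\]
In the variable $(x-X(0,t))/s_j$, $j<n$, the viscosity equals $\mu_*$ on $B_R\setminus B_2$. It differs from $\mu_*$ by at most $CR^{-3}$ on $B_2\setminus B_{2/R^2}$, and by at most $C$ on $B_{2/R^2}$. So the first two conditions in \eqref{hyp} hold at every scale.

Let $\bar v$ be the Stokes flow in $\Omega$ with constant coefficients $\rho_1,\mu_1$ and initial velocity $U$. It is smooth up to $t=0$. The set $\{\rho\ne\rho_1\}$ has measure at most $Cr_*^3$, and $\|u\|_2\le C\ep$. The energy estimate for $u/\ep-\bar v$ thus gives
\[
\int_0^{t_*}\|\nabla(u/\ep-\bar v)\|_2^2\,dt\le Ct_*(r_*^3+\ep^2)\le Ct_*r_*^3 .
\]
Hence the integrand is at most $Cr_*^3$ on a set $\mathcal I\subset(t_*/2,t_*)$ of measure at least $t_*/4$. For $R$ large and $t_*,r_*$ small, it follows that $\nabla u(t)$ is close to $\ep E$ on $B_{Rr_*}(X(0,t))$ for every $t\in\mathcal I$.

\emph{Step 4: the acceleration.} We bound $\dot u=u_t+u\cdot\nabla u$ independently of $\nabla\rho$, using Hoff's material derivative estimates \cite{H}. On $[t_*/4,t_*]$, put
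\[
z=\mathcal B\dv(u\cdot\nabla u),\qquad w=\dot u-z\in V,\qquad\Sigma=2\mu Du-PI,
\]
with $P$ of mean zero. We have $\dv(u\cdot\nabla u)=\operatorname{tr}(\nabla u)^2$, and its time derivative is $2\dv(u_t\cdot\nabla u)$. Lemma \ref{bog} therefore gives
\[
\|z\|_{H^1}\le C\|\nabla u\|_2,\qquad\|\dot z\|_2+\|\Sigma\|_2\le C(\|w\|_2+\|\nabla u\|_2).
\]
Since $\dot\rho=\dot\mu=0$, the equation $\rho\dot u=\dv\Sigma$ implies
\[
\rho\ddot u=\dv(2\mu D\dot u-\dot PI+H),\qquad|H|\le C(|\Sigma|+|\nabla u|).
\]
For strong solutions this identity holds in $L^2_tV'$. Testing both equations with $w$ gives
\begin{align*}
\frac d{dt}\int\mu|Du|^2+\frac12\int\rho|w|^2&\le C\|\nabla u\|_2^2,\\
\frac d{dt}\int\rho|w|^2+C^{-1}\|\nabla w\|_2^2&\le C(\|w\|_2^2+\|\nabla u\|_2^2).
\end{align*}
Multiply these by $t-t_*/4$ and $(t-t_*/4)^2$ respectively, integrate, and use $\int_0^{t_*}\|\nabla u\|_2^2dt\le C\ep^2$. We obtain $\int_{t_*/2}^{t_*}\|\dot u\|_6^2dt\le Ct_*^{-2}\ep^2$. So there is $t\in\mathcal I$ with $\|\rho\dot u(t)\|_6\le Ct_*^{-3/2}\ep$.

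\emph{Step 5: iteration.} Fix this time $t$. The function $v(y)=s_j^{-1}u(X(0,t)+s_jy,t)$ solves a Stokes system with
\[
\|f\|_{L^6(B_R)}\le Cs_j^{1/2}t_*^{-3/2}\ep\le R^{-5}\ep|E|,
\]
provided $r_*$ is small. Since $s_j/R=Rs_{j+1}$, Step 2 can be applied successively for $j=0,\dots,n-1$, starting from $A=\ep E$. It yields $\|\nabla u(t)\|_\infty\ge C^{-1}\ep\lambda_2^n$. This is \eqref{low}, with $\kappa_0=\log\lambda_2/(2\log R)$. \qed

\medskip
Finally, fix $n$ and let $\ep\to0$. Theorem \ref{main} gives a global solution. By Lemma \ref{local} and \eqref{est}, for small $a>0$,
\[
\int_0^{t_*}\|\nabla u\|_\infty dt\le C_n\big(\sqrt a+\ep\log(t_*/a)\big).
\]
The hypothesis of Theorem \ref{lens} therefore holds for small $\ep$. Since $Re\le C\ep$ and $M\le CL_n$, inequality \eqref{low} shows that the factor multiplying $Re$ in \eqref{est} must grow at least like $M^{\kappa_0}$ along this sequence.

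\end{document}
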